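# A Dense Hierarchy of Kinks in the Superradiant Threshold of a Fermionic Quasicrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional Fermi gas in a cavity with an incommensurate lattice has been predicted to show a first-order superradiant transition, whose threshold has a V-shaped kink at one special filling. We analyze the same mean-field model without a phenomenological density of states. For every irrational wavelength ratio, we prove that the transition is first order around that filling, and we derive the exact slopes of the phase boundary. Without the dispersive lattice, every gap-labelled filling on the first-order line is a kink or a triple point, and these fillings are dense. For a residual set of wavelength ratios, we prove that the kinks themselves are dense. No gap needs to open at a finite cavity field for any of this to happen.

*Introduction.*— Self-organization in a cavity, first seen with bosons [1], depends strongly on density when the atoms are fermions [2,3]. Cavity-induced quasiperiodic order has also been studied for bosons [4]. Wu, Yang, Zhang and Chen [5] combined the two settings. Using numerics and a model density of states, they found a first-order Dicke transition with a V-shaped kink at a single filling $\nu_{\rm IRM}$. They attributed it to an indirect resonance that opens extra gaps at finite cavity field.

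Three other lines of work are relevant. Xu, Sun and He [6] showed, for a gas with no background lattice, that two-photon nesting makes the quartic Landau coefficient diverge and drives the transition first order. Cusps in the energy of lattice fermions at spectral gaps are known from the Hofstadter problem [7]. All allowed gaps of the Aubry–André chain are now known to be open [8,9]. These results do not settle the shape of the threshold, because the cavity field adjusts to the filling and could smooth a cusp away.

In this Letter, we show that the kink of Ref. [5] belongs to an infinite hierarchy. We find an explicit window of first-order transitions and relate the slope jumps exactly to the gap widths. We then prove that, for generic wavelength ratio, the adjustment of the field cannot remove the kinks from any part of the first-order line.

*Model and Mean Field Theory.*— We use the zero-temperature, tight-binding mean-field energy of Ref. [5], with a real cavity field $\alpha$. In units of the hopping $t$, the single-particle Hamiltonian is

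$$
(h_\lambda\psi)_n=-\psi_{n+1}-\psi_{n-1}+\left[2\lambda\cos\theta_n+2u\lambda^2\cos2\theta_n\right]\psi_n ,\qquad \theta_n=2\pi\beta n+\theta. \tag{1}
$$

Here $\beta=k_c/2k_d$ is irrational, $\lambda=\eta\alpha/t$, and $u=Ut/4\eta^2$ measures the dispersive lattice. We assume $|u|\le1/4$. The parameters of Ref. [5] give $\beta=\sqrt2-1$ and $u\approx-0.004$.

Let $E_\lambda(\nu)$ be the inverse of the integrated density of states, with one-sided limits $E^\pm_\lambda(\nu)$. In particular, $E_0(\nu)=-2\cos\pi\nu$. The gap $\Delta_\lambda=E_\lambda^+-E_\lambda^-$ can be nonzero only at the labelled fillings $\nu_m=m\beta \bmod 1$, with $m\ne0$ [10]. The nesting fillings are $\nu_{\pm1}$, and $\nu_{\rm IRM}=\nu_{-2}$. The two indirect-resonance fillings of Ref. [5] are $\nu_3$ and $\nu_{-4}$.

The energy per site is

$$
F=K\lambda^2+w\lambda^4+e(\lambda,\nu),\qquad e(\lambda,\nu)=\int_0^\nu E_\lambda(x)\,dx, \tag{2}
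$$

where $K=|\delta_c|t/N\eta^2$ for $N$ sites and shifted detuning $\delta_c<0$. We allow a Kerr coefficient $w\ge0$. The model of Ref. [5] has $w=0$.

As usual for such functionals [11], the normal state is a ground state exactly when $K\ge K_c$, where

$$
K_c(\nu)=\sup_{\lambda>0}g(\lambda,\nu),\qquad g=\frac{e(0,\nu)-e(\lambda,\nu)}{\lambda^2}-w\lambda^2 . \tag{3}
$$

The threshold can be crossed by scanning the detuning at fixed pump. For $u=w=0$ this is equivalent to scanning the pump, with $\eta_c\propto K_c^{-1/2}$. We call $\nu$ a *V kink* if the one-sided slopes obey $\partial_+K_c<\partial_-K_c$, so that the slope of $\eta_c$ jumps upward.

*Nesting and the Order of the Transition.*— Set

$$
s=\sin\pi\nu,\quad \sigma=|\sin\pi\beta|,\quad S=|\sin2\pi\beta|,\quad \rho=\cos^2\pi\beta,\quad \ell(a)=\frac1{2a}\ln\left|\frac{s+a}{s-a}\right| .
$$

Away from nesting, $g\to\chi=\ell(\sigma)/2\pi$ as $\lambda\to0$. Define

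$$
\mathcal I=\{\nu\in(0,1):\ \nu\ne\nu_{\pm1},\ K_c(\nu)>\chi(\nu)\}.
$$

This set is open. For $\nu\in\mathcal I$, the maximizers of $g$ form a nonempty compact set $M(\nu)\subset(0,\infty)$, as shown in Sec. S1. The field therefore jumps at threshold, and the transition is first order.

**Theorem 1.** *Let $\beta$ be irrational.*

*(a) The set $\mathcal I$ contains neighborhoods of $\nu_{2}$ and $\nu_{-2}$, for all $|u|\le1/4$ and $w\ge0$.*

*(b) For $u=0$, it contains every $\nu\ne\nu_{\pm1},\nu_{\pm2}$ with $b(\nu)>w$, where*

$$
b=\frac1{32\pi\sigma^4}\left[\ell(S)-\Big(1+\frac{\sigma^2}2\Big)\ell(\sigma)+\frac{\sigma^2s}{2(s^2-\sigma^2)}-\frac{\sigma^2\rho\, s}{(s^2-\sigma^2)^2}\right]. \tag{4}
$$

*(c) If $\rho<1/8$, then $b$ has a unique zero $s_t$ in $S<s<\sigma$. For $u=w=0$, the transition is first order whenever $0<\sin\pi\nu<s_t$.*

For $\beta=\sqrt2-1$ we have $\rho\approx0.0709$, and the bracket in Eq. (4) is about $0.079$ at $s=0.65$. At $u=w=0$, the transition is thus first order for all $0<\nu\le0.225$. This window contains $\nu_{\rm IRM}\approx0.172$ and infinitely many other labels, such as $\nu_5\approx0.071$, $\nu_{-7}\approx0.101$ and $\nu_{10}\approx0.142$.

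The mechanism in (a) is the two-photon nesting of Ref. [6], and Eq. (4) reduces to the quartic coefficient found there when $\beta$ and $\nu$ are small. At $\nu_{\rm IRM}$, the two Fermi points are coupled with amplitude $\lambda^2(u-1/4\sigma^2)$. For the parameters of Ref. [5], $1/4\sigma^2\approx0.27$, so the dispersive lattice supplies less than 2% of this amplitude.

*Exact Slopes and Phase Diagram.*— The slopes of the first-order line obey a Clausius–Clapeyron relation.

**Theorem 2.** *Let $\beta$ be irrational.*

*(a) For every $\nu\in\mathcal I$,*

$$
\partial_+K_c=\max_{\lambda\in M(\nu)}\frac{E_0-E^+_\lambda}{\lambda^2},\qquad 
\partial_-K_c=\min_{\lambda\in M(\nu)}\frac{E_0-E^-_\lambda}{\lambda^2}. \tag{5}
$$

*(b) Let $u=0$ and $\nu_m\in\mathcal I$. If $M(\nu_m)=\{\lambda_*\}$, then $\nu_m$ is a V kink, with*

$$
\partial_+K_c-\partial_-K_c=-\Delta_{\lambda_*}(\nu_m)/\lambda_*^2<0. \tag{6}
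$$

*Otherwise it is a triple point, where the normal state coexists with two superradiant states of different photon number. If $\nu_m$ is not a V kink, the photon number at threshold is discontinuous there.*

*(c) Let $u=0$. For all $w$ outside a countable set, every $\nu_m\in\mathcal I$ is a V kink obeying Eq. (6).*

The phase diagram is therefore singular at a dense set of points of the first-order line. For $u=w=0$, Eq. (6) says that $\partial_\nu\ln\eta_c$ jumps by $Nt\Delta/(2|\delta_c|\alpha^2)$. The threshold and the photon number together measure each gap.

The countable exceptional set in (c) could contain $w=0$. Our main result needs no Kerr term.

**Theorem 3.** *Fix $u=0$ and any $w\ge0$, in particular $w=0$. For all $\beta$ outside a meagre set, the V kinks are dense in $\mathcal I$. For these $\beta$, the threshold is not differentiable throughout any subinterval of the first-order region $\mathcal I$.*

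A meagre set is a countable union of nowhere dense sets. By Theorem 1, $\mathcal I$ is never empty.

The proof works near a rational ratio $p/q$, where the spectrum next to a gap forms a ladder of Landau levels. To cancel the kink at one rung, the cavity field must jump. We show that it cannot do so at every rung, because the energy along the ladder is well approximated by polynomials of bounded degree.

Any finite collection of V kinks survives small changes of $u$ and $w$ (Sec. S2). Arbitrarily many kinks therefore occur with a weak dispersive lattice as well. At $u=0$, all gaps are open for every $\lambda>0$, so a kink is not by itself evidence of a gap that opens at finite field.

Finally, self-duality restricts where the jump can land. For $u=0$, Diophantine $\beta$ and almost every $\theta$, the chain is extended for $\lambda<1$ and localized for $\lambda>1$ [12]. For $u=w=0$, any $\lambda\in M(\nu)$ with $\lambda\ge1$ obeys

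$$
K_c\left(\lambda+1+\lambda^{-1}\right)\le\frac2\pi\sin\pi\nu, \tag{7}
$$

with equality if $\lambda=1$ (Sec. S5). A jump exactly onto the localization transition thus requires $K_c=2s/3\pi$. A jump into the localized phase is impossible wherever $\chi\ge2s/3\pi$.

*Summary.*— We have proved that the fermionic quasicrystal transition is first order on an explicit window, and we have found the exact slopes of its boundary. In place of one kink there is a dense hierarchy.

All statements concern the mean-field energy (2), and the density statements assume $u=0$. Theorem 3 is generic and does not single out a given ratio. For $\beta=\sqrt2-1$ and $u=w=0$, Theorem 2(b) applies at every label in the window, but we have not excluded its triple-point alternative. We also do not claim that $b<0$ implies a continuous transition.

---

# Supplemental Material

Below, $c$ and $C$ denote positive constants. For rational $\beta$, the density of states is averaged over $\theta$.

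## S1. Expansion of the ground-state energy

Put $Q=2\pi\beta$ and $\varepsilon_j=-2\cos(k+jQ)$. In momentum space, Eq. (1) becomes a chain

$$
\hat h=h_0+\lambda V_1+\lambda^2V_2 .
$$

Here $h_0$ has site energies $\varepsilon_j$, $V_1$ is unit nearest-neighbor hopping, and $V_2$ is second-neighbor hopping $u$. The trace per site is $\tau(A)=\int A_{00}(k)\,dk/2\pi$. Then $e=\min\tau(P\hat h)$ over translation-covariant $0\le P\le1$ with $\tau(P)=\nu$.

Let $P_0$ be the free Fermi sea. Call the bond $(0,1)$ *mixed* if exactly one of its ends is occupied. Direct integration gives

$$
\int_{\rm mixed}\frac{dk}{2\pi}\frac1{|\varepsilon_1-\varepsilon_0|}=\chi .
$$

### Upper bounds

**Lemma 1.** *Away from nesting, $g\le\chi+C\lambda^{1/2}$ for $\lambda\le1$, locally uniformly in $\beta,\nu,u$. For all $\lambda>0$, $g\le(2s/\pi)(\lambda^{-1}+|u|)$.*

*Proof.* The second bound follows by minimizing the three terms of Eq. (1) separately.

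For the first, put $\Gamma=P-P_0$ and $\gamma(k)=|\Gamma_{00}(k)|$. Its empty-empty and occupied-occupied blocks obey $\Gamma_{++}\ge0\ge\Gamma_{--}$. Also $\Gamma^2\le\Gamma_{++}-\Gamma_{--}$, which follows from $P^2\le P$ [13]. Hence $\sum_j|\Gamma_{0j}|^2\le\gamma(k)$, and on unmixed bonds $|\Gamma_{01}|^2\le\gamma(k)\gamma(k+Q)$.

The kinetic cost is $T=\tau(\Gamma h_0)=\int|\varepsilon_0-E_0|\gamma\,dk/2\pi$. Since $\gamma\le1$ and the Fermi velocity is nonzero, $\int\gamma\le CT^{1/2}$. We bound the potential energy in three parts by the Cauchy–Schwarz inequality.

- Mixed bonds contribute at most $2\lambda\sqrt{\chi T}$.
- On any bond, one end is a distance at least $c$ from the Fermi energy. Unmixed bonds therefore contribute at most $C\lambda T^{1/2}(\int\gamma)^{1/2}\le C\lambda T^{3/4}$.
- $V_2$ contributes at most $C\lambda^2(\int\gamma)^{1/2}\le C\lambda^2T^{1/4}$.

Subtracting $T$ and maximizing over $T$ bounds the gain by $\lambda^2(\chi+C\lambda^{1/2})$. ∎

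We have $\chi>s/2\pi\ge2s|u|/\pi$. Near any point with $K_c>\chi$, Lemma 1 therefore confines all maximizers to the interior of one compact interval $\Lambda\subset(0,\infty)$. This holds under small changes of $\beta,\nu,u,w$, because $e$ is jointly continuous.

### Trial states

Let $A$, $D$ and $B$ be the occupied, empty and occupied-to-empty blocks of $\hat h$. Subscripts denote orders in $\lambda$. For a bounded map $X$ from occupied to empty sites, the projection $P$ onto its graph has trace $\nu$, and

$$
\tau(P\hat h)=e(0,\nu)+\tau\!\left[(1+X^\dagger X)^{-1}\big(B^\dagger X+X^\dagger B+X^\dagger(DX-XA)\big)\right].
$$

Put $\mathcal LX=h_0X-Xh_0$. Take $X=\lambda X_1+\lambda^2X_2$, where $X_1=-\mathcal L^{-1}B_1$ and $X_2$ connects second neighbors. The cubic term has zero trace by parity, so

$$
e(0,\nu)-e(\lambda,\nu)\ge\chi\lambda^2-\left[2\,{\rm Re}\,\tau(X_2^\dagger Y)+\tau(X_2^\dagger\mathcal LX_2)+b_1\right]\lambda^4-O(\lambda^5), \tag{S1}
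$$

where

$$
Y=B_2+D_1X_1-X_1A_1,\qquad b_1=\tau\big[X_1^\dagger(D_2X_1-X_1A_2)-X_1^\dagger X_1B_1^\dagger X_1\big].
$$

The number $b_1$ is finite away from nesting. With Lemma 1, this proves $g\to\chi$.

*Proof of Theorem 1(a).* The element of $Y$ from an occupied site $i$ to an empty site $f$, through the middle site $m$, is $u+1/(\varepsilon_i-\varepsilon_m)$ if $m$ is empty. It is $u+1/(\varepsilon_f-\varepsilon_m)$ if $m$ is occupied.

At $\nu_{\pm2}$, the sites $i$ and $f$ reach opposite Fermi points together. There $\varepsilon_f-\varepsilon_i$ vanishes linearly, while $Y$ tends to one of the values $u\pm1/4\sigma^2$. Neither value is zero, since $|u|\le1/4$ and $\sigma<1$.

Choose $X_2=-\mathcal L^{-1}Y$ on pairs with $\varepsilon_f-\varepsilon_i>\zeta$, and $X_2=0$ on the others. The coefficient of $\lambda^4$ in Eq. (S1) is then at least $c\ln(1/\zeta)-C$. Fix $\zeta$ so that this exceeds $w$. Then $g>\chi$ for small $\lambda$. The openness of $\mathcal I$ completes the proof. ∎

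*Proof of Theorem 1(b).* Now $X_2=-\mathcal L^{-1}Y$ is bounded, and the quartic coefficient in Eq. (S1) is $b=\tau(Y^\dagger\mathcal L^{-1}Y)-b_1$. It remains to evaluate it at $u=0$.

Checking the possible occupations of two and three consecutive sites shows that $-b$ is the $k$ average of the sum of residues, at occupied levels, of

$$
\frac1{(z-\varepsilon_{-1})(z-\varepsilon_0)^2(z-\varepsilon_1)}+\frac1{2(z-\varepsilon_0)^2(z-\varepsilon_1)^2}.
$$

A single residue is singular in $k$ only where two levels coincide. These two levels lie on the same side of the Fermi energy, so their singularities cancel. We may therefore indent the $k$ contour upward at such points and shift $k$ in each residue separately. With $d_j=\varepsilon_0-\varepsilon_j$, this gives

$$
-b={\rm Re}\int_{-\pi\nu}^{\pi\nu}\frac{dk}{2\pi}\left[\frac1{d_1^2d_2}+\frac1{d_{-1}^2d_{-2}}-\Big(\frac1{d_1}+\frac1{d_{-1}}\Big)\Big(\frac1{d_1^2}+\frac1{d_{-1}^2}\Big)\right].
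$$

Insert $d_j=-4\sin(k+j\pi\beta)\sin(j\pi\beta)$, and put $x=\sin k$ and $Z=x^2-\sigma^2$. The bracket becomes

$$
\frac{\cos k}{32}\left[-\frac{4\rho}{Z^3}+\frac{4-3/\sigma^2}{Z^2}+\frac1{\sigma^4}\Big(\frac1{x^2-S^2}-\frac1Z\Big)\right].
$$

Integration over $x$ gives Eq. (4), as one can confirm by differentiating that equation in $s$. ∎

*Proof of Theorem 1(c).* For $\rho<1/8$ we have $S^2=4\rho\sigma^2<\sigma^2$. For $s<S$, expand the bracket of Eq. (4) in powers of $s$. The coefficient of $s^{2j+1}$, multiplied by $(2j+1)\sigma^{2j+2}$, is

$$
(4\rho)^{-j-1}-j-2-2j(j+1)\rho\;>\;2^{j+1}-j-2-\tfrac14j(j+1)\;\ge\;0 .
$$

Thus $b>0$ there. For $S<s<\sigma$, each of the four terms is decreasing, and their sum runs from $+\infty$ to $-\infty$. The point $s=S$ is covered by part (a). ∎

## S2. Slopes of the phase boundary

*Proof of Theorem 2.* Part (a) is Danskin's envelope argument [14]. Put $a^\pm(\lambda)=(E_0-E^\pm_\lambda)/\lambda^2$. We have $|E_\lambda(x)-E_{\lambda'}(x)|\le\|h_\lambda-h_{\lambda'}\|$. Hence the one-sided difference quotients of $g$ in $\nu$ converge to $a^\pm$ uniformly on $\Lambda$.

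For $\lambda\in M(\nu)$ and $\lambda_y\in M(\nu+y)$,

$$
g(\lambda,\nu+y)-g(\lambda,\nu)\le K_c(\nu+y)-K_c(\nu)\le g(\lambda_y,\nu+y)-g(\lambda_y,\nu).
$$

Every limit point of $\lambda_y$ as $y\to0$ lies in $M(\nu)$. Dividing by $y$ gives Eq. (5). It also shows that limit points from the right attain the maximum in Eq. (5), and limit points from the left attain the minimum.

For (b), we use the Dry Ten Martini theorem. It states that at $u=0$, for every irrational $\beta$, every $\lambda>0$ and every $m\neq0$, one has $\Delta_\lambda(\nu_m)>0$. It was proved in Ref. [8] for $\lambda\ne1$ and in Ref. [9] for $\lambda=1$.

If some $\lambda_*$ is a limit of maximizers from both sides, then Eq. (6) holds. This is the case when $M(\nu_m)$ is a single point. If there is no V kink, the left and right limit sets must be disjoint, so the photon number jumps.

For (c), fix $m$ and let $\lambda,\lambda'$ be maximizers for Kerr coefficients $w<w'$. Adding their two optimality inequalities gives $(w'-w)(\lambda^2-\lambda'^2)\ge0$. The open intervals $(\min M,\max M)$ belonging to different $w$ are therefore disjoint, and only countably many are nonempty. A union over $m$ finishes the proof. ∎

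The set $M$ is upper semicontinuous in $(u,w)$, and $a^\pm$ are continuous in $(\lambda,u)$. By Eq. (5), the inequality $\partial_+K_c<\partial_-K_c$ at a fixed filling persists under small changes of $u$ and $w$.

## S3. Landau levels near a rational ratio

From now on $u=0$. Let $p/q$ be reduced and $\delta=q\beta-p>0$. The potential is $2\lambda\cos(2\pi pn/q+x_n)$, with slow phase $x_n=\theta+2\pi\delta n/q$. Let $h^{x}$ be the periodic operator with the phase frozen at $x$. We use two known facts.

- The Bloch determinant of $h^x$ is a polynomial in the energy, independent of $k$ and $x$, plus $\pm2\cos qk\pm2\lambda^q\cos qx$ [15].
- The union over $x$ of the spectra consists of $q$ bands. For $\lambda>0$, its $r$-th gap is open unless $r=q/2$ [16].

Fix $1\le r<q$ with $r\ne q/2$, and let $E_*(\lambda)$ be the upper edge of that gap. The next lemma is a form of the Wilkinson–Rammal expansion [17]. We derive it because we need uniformity in $\lambda$ and the weight of each level.

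**Lemma 2.** *Fix a compact interval $\Lambda\subset(0,\infty)$ and an integer $J$. As $\delta\downarrow0$, the following hold uniformly for $\lambda\in\Lambda$.*

*(i) The energy $e(\lambda,\nu)$ differs from its value at $\beta=p/q$ by $O(\delta^{1/2})$. The gap stays open, at a filling $\nu_g=r/q+O(\delta^{1/2})$ independent of $\lambda$.*

*(ii) There are smooth functions $\omega(\lambda)>0$ and $\omega_0(\lambda)$, independent of $J$, such that*

$$
E_\lambda(\nu_g+y)=E_*+\delta(\omega j+\omega_0)+O(\delta^2),\qquad (j-1)\delta<y<j\delta,\quad 1\le j\le J. \tag{S2}
$$

*Proof.* We use the IMS localization formula [18]. For a bounded banded matrix $\mathcal A$ and a partition $\sum_a\phi_a^2=1$ that is smooth on a scale $L$, it reads $\mathcal A=\sum_a\phi_a\mathcal A\phi_a+O(L^{-2})$.

*Freezing.* On blocks of length $\delta^{-1/2}$, the phase is constant up to $O(\delta^{1/2})$. Cutting the chain into such blocks gives the estimates of the energy and the filling in (i). The IMS formula for $(h-E)^2$ on the same scale shows that the gap stays open. The filling in an open gap cannot change with $\lambda$.

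Let $E(x)$ be the bottom of band $r+1$ of $h^x$. It is a simple root of the Bloch determinant when $E(x)$ is near $E_*$. It therefore has nondegenerate minima $E_*$ at points $x_0+2\pi\mathbb Z/q$, and exceeds $E_*$ elsewhere. These wells lie $1/\delta$ sites apart and are equivalent under lattice shifts.

*One well.* We may work locally in $\lambda$. Write $v=x_n-x_0$. Replace $v$ by a smooth nondecreasing function that equals $v$ for $|v|\le v_1$ and saturates at $\pm2v_1$, with $v_1$ small. Call the resulting operator $h^{\rm well}$.

Choose a sublattice $n_0+q\mathbb Z$ on which the band-edge Bloch wave does not vanish. The blocks of $q-1$ sites between its points then have no eigenvalue near $E_*$. Eliminating them at energy $E$ leaves a Jacobi matrix $\mathcal H(E)$. It is strictly decreasing in $E$, and its zero modes correspond to the eigenstates of $h^{\rm well}$.

After a sign gauge, its quadratic form is

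$$
\sum_l\big(t_l|f_{l+1}-f_l|^2+W_l|f_l|^2\big).
$$

The coefficients are smooth functions of $(v,E,\delta)$, sampled at steps $2\pi\delta$ in $v$. At $\delta=0$ they describe the frozen problem. Hence $t_l\ge c$, and near the center

$$
W=c_1v^2-c_2(E-E_*)+c_3\delta+\dots,\qquad c_1,c_2>0 .
$$

For $E-E_*=O(\delta)$, we also have $W\ge c\min(v^2,1)-C\delta$ everywhere.

Set $v=\delta^{1/2}\xi$ and $E=E_*+\delta\epsilon$, and let $t_*$ be the hopping at the center. Acting on Hermite functions,

$$
\mathcal H/\delta=-4\pi^2t_*\partial_\xi^2+c_1\xi^2+c_3-c_2\epsilon+\delta^{1/2}(\text{terms of odd parity})+O(\delta).
$$

By the harmonic approximation [18], the lowest eigenvalues of $\mathcal H/\delta$ converge in order to those of this oscillator. The odd terms have zero expectation value. Hermite functions corrected to first order in $\delta^{1/2}$ therefore locate these eigenvalues to $O(\delta)$.

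Setting the $j$-th eigenvalue to zero gives the $j$-th level of the well,

$$
\mathcal E_j=E_*+\delta(\omega j+\omega_0)+O(\delta^2),\qquad \omega=4\pi\sqrt{t_*c_1}/c_2 .
$$

This holds uniformly in the offset of the well from the lattice. The lower bound on $W$ shows that each eigenfunction has weight $O(\delta)$ in $|v|>v_1/2$.

*All wells.* Take $\mu$ in the gap, one third of its width below $E_*$, and put $\mathcal A=(h-\mu)^2$. Apply the IMS formula with $L\sim1/\delta$, using one piece inside $|v|<v_1$ for each well and further pieces between the wells.

On a well piece, $\mathcal A$ agrees with $(h^{\rm well}-\mu)^2$. On the other pieces, freezing gives $\mathcal A\ge(E_*-\mu)^2+c$. By the min–max principle, $\mathcal A$ has at most $j-1$ states per well below $(\mathcal E_j-\mu)^2-C\delta^2$.

Conversely, cut off the first $j$ eigenfunctions of each well smoothly. This gives $j$ trial states per well below $(\mathcal E_j-\mu)^2+C\delta^2$, with no coupling between wells. There are $\delta$ wells per site, which proves Eq. (S2). ∎

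## S4. Density of the kinks

**Proposition.** *Suppose that, for all $(\beta,\nu)$ near $(p/q,r/q)$, we have $K_c>\chi$ and the maximizers lie in the interior of a compact interval $\Lambda$. Let $r\ne q/2$. Then there is an integer $J$ such that, for all sufficiently small $\delta>0$, one of the fillings $\nu_g+j\delta$ with $1\le j<J$ is a V kink.*

*Proof.* The constants below may depend on $J$. We choose $J$ in Step 3, independently of these constants.

*Step 1: a smooth interpolation.* Define

$$
\hat g(\lambda,y)=\frac{e(0,\nu_g+y)-e(\lambda,\nu_g)-yE_*-\omega y^2/2-\delta y(\omega_0+\omega/2)}{\lambda^2}-w\lambda^2 .
$$

The gap at $\nu_g$ is uniformly open. By the Riesz formula for the Fermi projection, $e(\lambda,\nu_g)$ is holomorphic and bounded on a fixed complex neighborhood of $\Lambda$. All derivatives of $\hat g$ are thus bounded uniformly in $\delta$.

Summing Eq. (S2) gives, at $y_j=j\delta$,

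$$
g(\lambda,\nu_g+y_j)=\hat g(\lambda,y_j)+O(\delta^3),\qquad
a^\pm(\lambda)=\partial_y\hat g(\lambda,y_j)\mp\frac{\delta\,\omega}{2\lambda^2}+O(\delta^2). \tag{S3}
$$

By Eq. (5), it suffices to find one $j$ for which $\partial_y\hat g$ varies by only $o(\delta)$ over all maximizers.

*Step 2: reduction to polynomials.* At $(p/q,r/q)$, the function $g$ is analytic on $\Lambda$. It is not constant, since its maximizers are interior. It therefore has finitely many maximizers $\lambda_i$, each of finite order.

By Lemma 2(i), there is an exponent $0<\kappa<1$, independent of $J$, such that all maximizers at $\nu_g+y_j$ lie in the intervals $\Lambda_i=[\lambda_i-\delta^\kappa,\lambda_i+\delta^\kappa]$ for small $\delta$.

Let $p_i(\lambda,y)$ be the Taylor polynomial of $\hat g$ at $(\lambda_i,0)$, of a fixed degree $d\ge3/\kappa$. On $\Lambda_i\times[0,J\delta]$, it reproduces $\hat g$ and $\partial_y\hat g$ up to $O(\delta^3)$. Set

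$$
\mathcal K_i(y)=\max_{\lambda\in\Lambda_i}p_i(\lambda,y),\qquad \mathcal K=\max_i\mathcal K_i .
$$

*Step 3: choice of the rung.* Regard the coefficients of the $p_i$ and the endpoints of the $\Lambda_i$ as parameters. The functions $\mathcal K_i$ then form a semialgebraic family. Uniform cell decomposition [19] gives a number $n_*$, depending only on $d$ and the number of $\lambda_i$, with the following property. After at most $n_*$ points are removed from the $y$ axis, on each remaining interval $\mathcal K$ equals a single $\mathcal K_i$, is twice continuously differentiable, and has monotone second derivative.

Choose $J=4(n_*+1)$. Then some interval $(y_{j-2},y_{j+2})\subset(0,J\delta)$ contains none of the removed points.

On this interval, $\mathcal K'$ is the value of $\partial_yp_i$ at a point of $\Lambda_i$, so it varies by $O(\delta^\kappa)$. Since $\mathcal K''$ is monotone, it is bounded on the middle half by its averages over the two outer quarters. Hence

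$$
|\mathcal K''(y)|\le C\delta^{\kappa-1}\qquad\text{for }|y-y_j|\le\delta. \tag{S4}
$$

*Step 4: comparison of slopes.* Let $\lambda\in\Lambda_l$ be any true maximizer at $\nu_g+y_j$. By Eq. (S3), $p_l(\lambda,y_j)\ge\mathcal K(y_j)-C\delta^3$. Also $p_l(\lambda,y)\le\mathcal K(y)$ for all $y$. Expanding both sides about $y_j$ and using Eq. (S4), we find for $|z|\le\delta$ that

$$
z\left[\partial_yp_l(\lambda,y_j)-\mathcal K'(y_j)\right]\le C\delta^3+C\delta^{\kappa-1}z^2 .
$$

Taking $z=\pm\delta^{2-\kappa/2}$ gives

$$
\partial_y\hat g(\lambda,y_j)=\mathcal K'(y_j)+O(\delta^{1+\kappa/2})
$$

for every maximizer. Equations (5) and (S3) now give $\partial_+K_c-\partial_-K_c\le-c\delta<0$. ∎

*Proof of Theorem 3.* For an open interval $O$ with rational endpoints, let $\mathcal U_O$ be the set of irrational $\beta$ for which $O$ meets $\mathcal I$. Let $\mathcal V_O$ be the set for which $O\cap\mathcal I$ contains a V kink. We use the topology of the irrationals.

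Take $\beta_*\in\mathcal U_O$ and $\nu_*\in O\cap\mathcal I$. By Sec. S1, the hypothesis of the Proposition holds in a neighborhood of $(\beta_*,\nu_*)$. This neighborhood contains points $(p/q,r/q)$ with $q$ odd, $r/q\in O$, and $p/q$ arbitrarily close to $\beta_*$. By the Proposition, all irrationals slightly above such a $p/q$ belong to $\mathcal V_O$.

Thus $\mathcal U_O$ lies in the closure of the interior of $\mathcal V_O$. It follows that $\mathcal U_O\setminus\mathcal V_O$ lies in the boundary of an open set and is nowhere dense. The union over the countably many $O$ is meagre. For $\beta$ outside this union, every interval that meets $\mathcal I$ contains a V kink. ∎

## S5. Duality bound

Let $u=w=0$ and $G(\lambda)=e(0,\nu)-e(\lambda,\nu)$, where $e(0,\nu)=-2s/\pi$. Aubry duality [12] gives $e(\lambda,\nu)=\lambda e(1/\lambda,\nu)$. Combining it with $G(\lambda)\le K_c\lambda^2$ yields

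$$
G(\lambda)=\lambda G(1/\lambda)+\frac{2s}\pi(\lambda-1)\le\frac{K_c}\lambda+\frac{2s}\pi(\lambda-1). \tag{S5}
$$

At a maximizer, $G=K_c\lambda^2$. For $\lambda>1$, dividing by $\lambda-1$ gives Eq. (7).

If $1\in M$, the convex function $G$ is touched from above at $\lambda=1$ both by $K_c\lambda^2$ and by the right side of Eq. (S5). The two slopes must agree, so $3K_c=2s/\pi$. ∎

## References

[1] K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature **464**, 1301 (2010).

[2] J. Keeling, M. J. Bhaseen, and B. D. Simons, Phys. Rev. Lett. **112**, 143002 (2014); F. Piazza and P. Strack, ibid. 143003; Y. Chen, Z. Yu, and H. Zhai, ibid. 143004.

[3] X. Zhang et al., Science **373**, 1359 (2021).

[4] H. Yin et al., Phys. Rev. Lett. **124**, 113601 (2020); F. Mivehvar, H. Ritsch, and F. Piazza, ibid. **123**, 210604 (2019).

[5] B.-H. Wu, X.-X. Yang, W. Zhang, and Y. Chen, Superradiant Transition to a Fermionic Quasicrystal in a Cavity, arXiv:2308.04064.

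[6] Y. Xu, F.-X. Sun, and Q. He, arXiv:2508.05273.

[7] Y. Hasegawa, P. Lederer, T. M. Rice, and P. B. Wiegmann, Phys. Rev. Lett. **63**, 907 (1989); R. Rammal and J. Bellissard, J. Phys. France **51**, 2153 (1990).

[8] A. Avila, J. You, and Q. Zhou, Dry Ten Martini Problem in the non-critical case, arXiv:2306.16254.

[9] The critical case is due to Borgnia and Faust and to Avila, You and Zhou. See the account in L. Ge, S. Jitomirskaya, and J. You, arXiv:2611.13068.

[10] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982); F. Delyon and B. Souillard, ibid. **89**, 415 (1983).

[11] See M. Hörmann, arXiv:2606.26081, and references therein.

[12] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980); S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[13] V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999).

[14] J. M. Danskin, SIAM J. Appl. Math. **14**, 641 (1966).

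[15] W. G. Chambers, Phys. Rev. **140**, A135 (1965).

[16] P. van Mouche, Commun. Math. Phys. **122**, 23 (1989); see also M.-D. Choi, G. A. Elliott, and N. Yui, Invent. Math. **99**, 225 (1990).

[17] M. Wilkinson, Proc. R. Soc. A **391**, 305 (1984); R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990); B. Helffer and J. Sjöstrand, Mém. Soc. Math. France **40** (1990).

[18] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983); M. Klein and E. Rosenberger, J. Funct. Anal. **257**, 3409 (2009).

[19] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chaps. 3 and 7.
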